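\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title[Exterior spectrum and stochastic completeness]{The spectrum of exterior domains,
stochastic completeness of Cartan-Hadamard manifolds\\ and a problem of Grigor'yan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the growth of the bottom of the spectrum outside large balls forces a
Cartan-Hadamard manifold to be stochastically incomplete, thus solving a problem of
A.~Grigor'yan. For surfaces this is decided by a sharp integral test. In every higher dimension
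no rate of growth is sufficient. We also obtain a test, valid on all complete weighted manifolds
of infinite volume, in which the radius is replaced by a capacity.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

When the curvature of a Cartan-Hadamard manifold diverges to $-\infty$, the spectrum of the
Laplacian is discrete, \cite{DL}. Equivalently, the bottom $\lambda(R)$ of the Dirichlet spectrum
outside the ball of radius $R$ tends to $+\infty$. When the curvature diverges fast enough,
Brownian motion reaches infinity in finite time, \cite{Az}, \cite{Va}, \cite{Hsu}. Can the second
phenomenon be read from the first? That is, does a sufficiently fast growth of $\lambda(R)$
force a Cartan-Hadamard manifold to be stochastically incomplete? This is Problem 10 in the
survey of A.~Grigor'yan, \cite{Gr}, which we take in the form discussed by G.P.~Bessa, S.~Pigola
and A.G.~Setti in \cite[Section 5.2]{BPS}.

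The known links between the two properties go mostly in the opposite direction. Stochastic
incompleteness implies discreteness of the spectrum on ends which are close to warped products,
by a theorem of M.~Harmer, \cite{Ha}. Abstracting from the case of bounded minimal submanifolds,
\cite{BJM}, it is shown in \cite{BPS} that the spectrum is discrete whenever stochastic
incompleteness is detected by a bounded exhaustion function. The same paper asks for geometric
conditions which produce such a function. It also points out that, on general manifolds, thin
cusps make $\lambda(R)$ grow arbitrarily fast without causing explosion. Cusps cannot occur on a
Cartan-Hadamard manifold and, to our knowledge, the problem has remained open.

We give a complete solution, which depends on the dimension. A Cartan-Hadamard surface is
stochastically incomplete as soon as $1/\sqrt{\lambda}$ is integrable at infinity, and no weaker
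growth condition suffices. Such a surface also carries an exhaustion function of the kind sought
in \cite{BPS}. In every dimension $m\geq3$, on the contrary, we construct stochastically complete
Cartan-Hadamard manifolds on which $\lambda(R)$, and even the Cheeger constant outside the ball,
exceeds an arbitrary prescribed non-decreasing function. These manifolds satisfy the full
Omori-Yau maximum principle, and their sectional curvature can be required to diverge to
$-\infty$ at any rate which does not already imply explosion. Finally, we show that a spectral
test for explosion does hold in all dimensions, with no curvature assumption, if the size of the
removed set is measured by its capacity.

The result on surfaces rests on conformal invariance, which is known to give Cartan-Hadamard
surfaces a special potential theory; see for instance \cite{Ne}. The examples are warped products
over a half-plane. The idea of using such products to give Brownian motion a strong non-radial
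drift is due to A.~Ancona, \cite{An}, and was developed in \cite{Bo} and \cite{ATU}, in
connection with the Dirichlet problem at infinity. The new task is to produce a prescribed
spectral gap everywhere while keeping the radial part of the drift small on enough of the
manifold. We do so by averaging convex functions of the distance from a geodesic against
exponential weights.

\section{Notation}

All manifolds are smooth, connected, complete and noncompact, and $m$ denotes the dimension.
Having fixed a point $o\in M$, we write $r(x)$ for the distance from $o$ and $B_R$ for the ball
$\{r<R\}$. A Cartan-Hadamard manifold is simply connected and has sectional curvature $Sec\leq0$.
On such a manifold $r$ is smooth and convex on $M\setminus\{o\}$.

A weighted manifold $M_f$ is a Riemannian manifold with the measure $d\vol_f=e^{-f}d\vol$ and the
operator $\Delta_f=\Delta-\langle\nabla f,\nabla\,\cdot\,\rangle$, where $f$ is smooth. Except in
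Section \ref{sec-weighted} we take $f=0$ and drop the subscript. For an open set $\Omega$ we put
\[
\lambda_1(-\Delta_f^{\Omega})=\inf_{0\neq\varphi\in C_c^\infty(\Omega)}
\frac{\int|\nabla\varphi|^2\,d\vol_f}{\int\varphi^2\,d\vol_f},
\qquad
\lambda(R)=\lambda_1\bigl(-\Delta_f^{M\setminus\overline B_R}\bigr).
\]
The function $\lambda$ is finite and non-decreasing. By the decomposition principle, \cite{DL},
\cite{BPS}, its limit at infinity is $\inf\sigma_{ess}(-\Delta_f^M)$.

The Cheeger constant $\mathfrak h(\Omega)$ is the largest number such that
$\mathfrak h(\Omega)\int|\varphi|\leq\int|\nabla\varphi|$ for all $\varphi\in Lip_c(\Omega)$. We
have Cheeger's inequality
\begin{equation}\label{cheeger}
\lambda_1(-\Delta^\Omega)\geq\mathfrak h(\Omega)^2/4,
\end{equation}
and $\mathfrak h(\Omega)\geq\inf_\Omega\Div X$ for every smooth vector field with $|X|\leq1$.

\section{Stochastic completeness and the spectrum of exterior domains}

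Let $p_f$ be the minimal heat kernel of $\Delta_f$. The manifold $M_f$ is stochastically complete
if $p_f(x,\cdot,t)$ has total mass one for all $x$ and $t$. This certainly fails if the global
mean exit time
\[
E(x)=\int_0^{+\infty}\!\!\int_Mp_f(x,y,t)\,d\vol_f(y)\,dt
\]
is finite. The function $E$ is finite everywhere or nowhere, and it is the increasing limit of
the solutions $E_R$ of $\Delta_fE_R=-1$ in $B_R$ with zero boundary values; see \cite{BPS2}.

Stochastic completeness is equivalent to the weak maximum principle at infinity, \cite{PRS}:
every $u\in C^2(M)$ which is bounded above admits a sequence $\{x_n\}$ with $u(x_n)\to\sup u$ and
$\limsup\Delta u(x_n)\leq0$. Following \cite{BB} and \cite{BPS}, a function for which this fails
is called woymp violating. It is an exhaustion if $u<\sup u$ and the sets
$\{u\leq\sup u-\delta\}$, $\delta>0$, are compact. The full Omori-Yau maximum principle requires
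in addition that $|\nabla u(x_n)|\to0$. We shall use the following standard criterion of
Khas'minskii type.

\begin{lemma}\label{lem-khas}
Suppose that $V\in C^2(M)$ satisfies $|\nabla V|\leq C$, $\Delta V\leq C$ and $V(x)\to+\infty$ as
$x\to\infty$. Then the Omori-Yau maximum principle holds, and $M$ is stochastically complete.
\end{lemma}

\begin{proof}
Take for $x_n$ a maximum point of $u-V/n$.
\end{proof}

The classical sufficient condition for explosion is in terms of curvature; see \cite{Az},
\cite{Va}, \cite{Hsu} and \cite[Section 15]{Gr}. A Cartan-Hadamard manifold is stochastically
incomplete if, for a positive non-decreasing function $k$,
\begin{equation}\label{curvtest}
Sec\leq-k(r)^2,\qquad\frac1k\in L^1(+\infty).
\end{equation}
The curvature bound gives $\Delta r\geq c\,k(r-1)$ for large $r$, with $c>0$. Hence
\eqref{curvtest} implies, by \eqref{cheeger}, that $1/\sqrt\lambda\in L^1(+\infty)$. Our main
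result says exactly when a condition on $\lambda$ alone can take the place of \eqref{curvtest}.

\begin{theorem}\label{th-main}
Let $m\geq2$ and let $F:[0,+\infty)\to(0,+\infty)$ be non-decreasing. The following are
equivalent.
\begin{enumerate}
\item[(a)] Every $m$-dimensional Cartan-Hadamard manifold such that $\lambda(R)\geq F(R)$ for all
$R>0$ is stochastically incomplete.
\item[(b)] $m=2$ and $1/\sqrt F\in L^1(+\infty)$.
\end{enumerate}
\end{theorem}

For $m=2$ this follows from Theorem \ref{th-surface} and Example \ref{ex-sharp} below, and for
$m\geq3$ from Theorem \ref{th-higher}.

\section{Cartan-Hadamard surfaces}

Since $r$ is subharmonic, Brownian motion started on the middle circle of a geodesic annulus
leaves through the outer circle with probability at least $1/2$. The key point is that, on a
surface, a spectral gap improves this bound by a definite amount at every point of the middle
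circle.

\begin{lemma}\label{lem-harmonic}
Let $M$ be a Cartan-Hadamard surface, and let $a,\delta>0$ satisfy
$\delta\sqrt{\lambda(a)}\geq12$. Let $v$ be the harmonic function on $A=\{a<r<a+2\delta\}$ which
equals $0$ on the inner and $1$ on the outer boundary. Then
\[
v\geq\frac{13}{24}\quad\text{on }\partial B_{a+\delta}.
\]
\end{lemma}

\begin{proof}
The annulus $A$ is conformally equivalent to a flat cylinder $(0,1)\times\mathbb R/L\mathbb Z$,
on which $v$ is the first coordinate. We lift all functions to the strip
$S=(0,1)\times\mathbb R$, with coordinates $x=(x_1,x_2)$ and Euclidean gradient $D$. Since
$|\nabla r|=1$, the lifted metric is $|Dr|^2(dx_1^2+dx_2^2)$. The first Dirichlet eigenfunction
of $A$ lifts to a positive solution of $\Delta\phi\leq-\lambda(a)\phi$. Thus, by Barta's
inequality and the conformal invariance of the Dirichlet integral,
\begin{equation}\label{strip}
\lambda(a)\int_S\varphi^2|Dr|^2\,dx\leq\int_S|D\varphi|^2\,dx,\qquad\varphi\in Lip_c(S).
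\end{equation}

The function $w=v-(r-a)/(2\delta)$ is superharmonic on $A$ and vanishes on $\partial A$, so
$w\geq0$. Suppose that $w(p)<1/24$ at a point $p\in S$ with $r(p)=a+\delta$. Then
$1/2\leq x_1(p)<13/24$, and the closed Euclidean disc $\mathbb D$ of radius $1/4$ about $p$ lies
in $S$. The mean value inequality gives $\int_{\mathbb D}w\,dx<|\mathbb D|/24$.

Let $\varphi=(1-4|x-p|)_+$. Then $\int\varphi\,dx=|\mathbb D|/3$ and $|D\varphi|=4$ a.e.\ on
$\mathbb D$. Integrating by parts,
\[
\frac1{2\delta}\int\varphi\,\partial_1r\,dx=\int\varphi\,dx+\int w\,\partial_1\varphi\,dx
>\frac{|\mathbb D|}3-\frac{|\mathbb D|}6=\frac{|\mathbb D|}6 .
\]
On the other hand, by the Cauchy-Schwarz inequality and \eqref{strip},
\[
\frac1{2\delta}\int\varphi\,\partial_1r\,dx
\leq\frac{|\mathbb D|^{1/2}}{2\delta}\left(\frac{16|\mathbb D|}{\lambda(a)}\right)^{1/2}
\leq\frac{|\mathbb D|}6 .
\]
This contradiction shows that $w\geq1/24$ on $\partial B_{a+\delta}$.
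\end{proof}

Applying the lemma on a sequence of overlapping annuli, we can estimate the mean exit time
without any lower bound on the curvature.

\begin{theorem}\label{th-surface}
Let $M$ be a Cartan-Hadamard surface with $\lambda(r_0)>0$ for some $r_0>0$. There is a constant
$C$ such that, for every $R\geq r_0$,
\begin{equation}\label{exit}
\max_{\overline B_R}E_R\leq C+216\int_{r_0}^R\frac{dt}{\sqrt{\lambda(t)}} .
\end{equation}
If $1/\sqrt\lambda\in L^1(+\infty)$, then $E$ is bounded and $E(x)\to0$ as $x\to\infty$. In
particular $M$ is stochastically incomplete, and $-E$ is a woymp violating exhaustion function.
\end{theorem}

\begin{proof}
Define inductively $\delta_n=12/\sqrt{\lambda(r_n)}$ and $r_{n+1}=r_n+\delta_n$. Since $\lambda$
is finite and non-decreasing, $\delta_n$ is non-increasing and $r_n\to+\infty$. Moreover
\begin{equation}\label{deltan}
\delta_n^2\leq\delta_n\delta_{n-1}\leq12\int_{r_{n-1}}^{r_n}\frac{dt}{\sqrt{\lambda(t)}},
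\qquad n\geq1.
\end{equation}
Let $t_n$ be the maximum of $E_{r_{n+1}}$ on $\partial B_{r_n}$. As $E_{r_{n+1}}-E_{r_n}$ is
harmonic,
\begin{equation}\label{step}
E_{r_{n+1}}\leq E_{r_n}+t_n\quad\text{on }\overline B_{r_n}.
\end{equation}
In particular $E_{r_{n+1}}\leq t_{n-1}+t_n$ on $\partial B_{r_{n-1}}$ for $n\geq1$.

Let $v$ be the function of Lemma \ref{lem-harmonic} with $a=r_{n-1}$ and $\delta=\delta_{n-1}$.
It is defined on $A_n=\{r_{n-1}\leq r\leq r_{n+1}\}$, and there
\begin{equation}\label{barrier}
E_{r_{n+1}}\leq2\delta_{n-1}^2-\tfrac12(r-r_{n-1})^2+(t_{n-1}+t_n)(1-v).
\end{equation}
Indeed, the inequality holds on $\partial A_n$, and the Laplacian of the right hand side is at
most $-1$ because $\Delta r\geq0$. Evaluating on $\partial B_{r_n}$ gives
$t_n\leq\frac32\delta_{n-1}^2+\frac{11}{24}(t_{n-1}+t_n)$, that is,
\[
13\,t_n\leq36\,\delta_{n-1}^2+11\,t_{n-1}.
\]
We sum over $1\leq n\leq N$ and use \eqref{deltan} to obtain
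\begin{equation}\label{sumt}
\sum_{n=1}^Nt_n\leq\frac{11}2t_0+18\,\delta_0^2+216\int_{r_0}^{r_N}\frac{dt}{\sqrt{\lambda(t)}} .
\end{equation}
By \eqref{step} and \eqref{barrier}, for $1\leq n\leq N$,
\begin{equation}\label{tail}
E_{r_{N+1}}\leq2\delta_{n-1}^2+\sum_{i=n-1}^Nt_i\quad\text{on }A_n,
\end{equation}
while $E_{r_{N+1}}\leq E_{r_1}+\sum_{i=1}^Nt_i$ on $B_{r_1}$. Since $E_R\leq E_{r_{N+1}}$ for
$r_N\leq R\leq r_{N+1}$, this proves \eqref{exit}.

If $1/\sqrt\lambda\in L^1(+\infty)$, then $E$ is bounded, $\delta_n\to0$, and $\sum t_n<+\infty$
by \eqref{sumt}. Letting $N\to+\infty$ in \eqref{tail} shows that $E$ vanishes at infinity. The
last assertion follows since $E>0$ and $\Delta E=-1$.
\end{proof}

\begin{remark}
The curvature assumption was used only to ensure that $o$ is a pole and that $\Delta r\geq0$.
\end{remark}

The integrability condition cannot be weakened.

\begin{example}\label{ex-sharp}
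Let $F>0$ be non-decreasing with $1/\sqrt F\notin L^1(+\infty)$. Choose a smooth non-decreasing
function $q$, equal to a constant $q_0$ near $0$, such that
$2\sqrt{F(r)}\leq q(r)\leq2\sqrt{F(r+2)}$. Consider the model surface $dr^2+h(r)^2ds^2$ with
\[
h(r)=\frac{\sinh(q_0r)}{q_0}\exp\int_0^r(q(t)-q_0)\,dt .
\]
As a product of non-negative, non-decreasing convex functions, $h$ is convex, so the surface is
Cartan-Hadamard. We have $\Delta r=q+q_0(\coth(q_0r)-1)\geq q$, whence $\lambda(R)\geq F(R)$ by
\eqref{cheeger}. A smooth function equal to $\int_0^rdt/q(t)$ for $r\geq1$ satisfies the
assumptions of Lemma \ref{lem-khas}. Thus the surface is stochastically complete.
\end{example}

\section{Cartan-Hadamard manifolds of higher dimension}

In this section we show that, for $m\geq3$, no lower bound on $\lambda$ can compensate for the
failure of the integrability condition in \eqref{curvtest}.

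\begin{theorem}\label{th-higher}
Let $m\geq3$, and let $F,k:[0,+\infty)\to[1,+\infty)$ be non-decreasing functions with
$1/k\notin L^1(+\infty)$. There is an $m$-dimensional Cartan-Hadamard manifold $M$, with a
reference point $o$, such that
\begin{enumerate}
\item[(i)] $Sec\leq-k(r(x))^2$ at every $x\in M$;
\item[(ii)] $\mathfrak h(M\setminus\overline B_R)\geq2F(R)$, and hence $\lambda(R)\geq F(R)^2$,
for every $R>0$;
\item[(iii)] $M$ satisfies the Omori-Yau maximum principle, and in particular it is
stochastically complete.
\end{enumerate}
\end{theorem}

We begin by describing the shape of the metric. Let $\Sigma$ be a model surface with metric
$dr^2+h(r)^2ds^2$, of constant curvature near its pole, and let $\Sigma_+$ be the half-plane
$\{r>0,\ 0<s<\pi\}$. Write the points of $\mathbb R^m$ as $(r\cos s,\,r\sin s\cdot\theta)$, with
$s\in[0,\pi]$ and $\theta\in\mathbb S^{m-2}$. The manifold $M$ will be $\mathbb R^m$ with the
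metric
\begin{equation}\label{metric}
\langle\,,\rangle=dr^2+h(r)^2ds^2+g(r,s)^2d\theta^2,
\end{equation}
where
\[
g=g_0+\sum_{j\geq1}g_j,\qquad g_0=h(r)\sin s .
\]
The sum will be locally finite, and each $g_j$ will be smooth, non-negative, and zero near
$\partial\Sigma_+$. Hence, near the axis $\mathbb R\times\{0\}$, \eqref{metric} is the smooth
metric of the $m$-dimensional model with warping function $h$. The coordinate $r$ is the distance
from the origin $o$, so $M$ is complete. For a vector field $Y$ on $\Sigma_+$, lifted to $M$,
\begin{equation}\label{div}
\Div Y=\Div_\Sigma Y+(m-2)\frac{\langle\nabla g,Y\rangle}{g};
\quad\text{in particular}\quad
\Delta r=\frac{h'}h+(m-2)\frac{\partial_rg}g .
\end{equation}
Throughout the section Hessians are taken on $\Sigma$, and $\Hess u\geq c$ means that both
eigenvalues are at least $c$.

The idea is as follows. Where $g$ behaves like $h(r)e^{\pm\omega s}$, the Laplacian has a drift of
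size $\omega/h$ tangent to the geodesic spheres. This drift creates a large spectral gap but does
not contribute to $\Delta r$. Since $g$ vanishes at $s=0$ and at $s=\pi$, the sign in the exponent
must change along some parallel, and near it we have no control on $\Delta r$. We therefore use a
sequence of annuli and place the exceptional parallel alternately at $s=\pi/3$ and $s=2\pi/3$.
Every direction then meets infinitely many regions where $\Delta r$ is small.

\subsection{The base surface}

For $j\geq1$ set
\begin{gather*}
a_j=6j,\qquad b_j=a_j+2,\qquad I_j=[a_j+4,a_j+5],\\
\kappa_j=10\,k(a_{j+2}),\qquad N_j=\max\{\kappa_j,\ 360\,F(a_{j+1})\}.
\end{gather*}
The sequences $\kappa_j$ and $N_j$ are non-decreasing, and the assumptions on $k$ give
\begin{equation}\label{diverge}
\sum_j\frac1{\kappa_{2j}}=+\infty .
\end{equation}
Fix a smooth function $z_0>0$ on $(0,+\infty)$ with these properties:
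\begin{itemize}
\item $z_0=\tanh(N_1r)/N_1$ on $(0,1]$, $z_0\leq1/N_1$ on $(0,a_1]$, and $|z_0'|\leq1/2$ on
$[1,+\infty)$;
\item $z_0=1/N_j$ on $[a_j,b_j]$, $z_0=1/\kappa_j$ on $[a_j+3,a_j+5]$, and $z_0$ is monotone on
each of the two remaining unit intervals of $[a_j,a_{j+1}]$.
\end{itemize}
This is possible since $N_j\geq\kappa_j\geq10$. Fix also $\beta\in C_c^\infty((0,1))$ with
$0\leq\beta\leq1$, $|\beta'|\leq5$ and $\beta=1$ near $1/2$. Given parameters $\tau_j\in[0,1)$, put
\[
z(r)=z_0(r)-\sum_j\frac{\tau_j}{N_j}\,\beta(r-a_j),
\]
and define $h$ by $h'/h=1/z$ and $h=\sinh(N_1r)/N_1$ on $[0,1]$. Whatever the parameters,
\begin{equation}\label{hprop}
\begin{cases}
h'/h\geq N_j&\text{on }[a_j,b_j],\text{ and on }(0,b_1]\text{ if }j=1,\\
\kappa_j\leq h'/h\leq N_{j+1}&\text{on }[a_j+1,a_{j+1}],\\
h'/h=\kappa_j&\text{on }[a_j+3,a_j+5].
\end{cases}
\end{equation}
For $r\geq1$ we have $h\geq e^{10(r-1)}$ and $|z'|\leq1/2$. Thus $h''/h=(1-z')z^{-2}$ and
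$(h'^2-1)/h^2=z^{-2}-h^{-2}$ are both at least $z^{-2}/2$. For $r\leq1$ they are equal to $N_1^2$.
Consequently
\begin{equation}\label{basecurv}
\min\Bigl\{\frac{h''}h,\frac{h'^2-1}{h^2}\Bigr\}\geq\frac{\kappa_j^2}4
\quad\text{for }r\geq a_j,\text{ and for all }r>0\text{ if }j=1 .
\end{equation}
In particular $\Sigma$ is a Cartan-Hadamard surface. In the frame $\partial_r$,
$h^{-1}\partial_s$, a direct computation gives
\begin{equation}\label{hessg0}
\Hess g_0=g_0\operatorname{diag}\Bigl(\frac{h''}h,\frac{h'^2-1}{h^2}\Bigr).
\end{equation}

We now choose the parameters. Put
\[
c_j=h(a_j),\qquad\omega_j=8N_{j+1}h(a_{j+1}),\qquad
\varepsilon_j=\frac{h(a_j+1)}{8\,\omega_j} .
\]
Since $z=z_0$ on $[a_j+1,a_{j+1}]$, the number $\varepsilon_j$ does not depend on the parameters.
The numbers $c_j$, $\omega_1,\dots,\omega_{j-1}$ depend only on $\tau_1,\dots,\tau_{j-1}$, whereas
$h(a_j+1)$ and $\omega_j$ tend to $+\infty$ as $\tau_j\to1$. We can therefore choose
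$\tau_1,\tau_2,\dots$ successively so that
\begin{equation}\label{P1}
\frac{c_j}{h(a_j+1)}\leq\varepsilon_j
\end{equation}
and, for $j\geq2$,
\begin{equation}\label{P2}
\omega_j\geq6\,\omega_{j-1},\qquad
\frac{\varepsilon_j}{50}\exp\frac{\omega_j}{2\omega_{j-1}}
\geq2\pi\sum_{i=1}^{j-1}\omega_i\,e^{\pi\omega_i+N_{i+1}b_{j+1}} .
\end{equation}
The surface $\Sigma$ is now fixed. From $h\geq e^{10(r-1)}$ and \eqref{P1} we also get
\begin{equation}\label{P3}
c_j\geq e^{a_{j+1}},\qquad\omega_j\leq h(a_j+1)^2 .
\end{equation}

\subsection{The warping function}

Let $\gamma_j$ be the complete geodesic of $\Sigma$ tangent to the circle $\{r=a_j\}$ at $s=0$.
Let $\rho_j$ be the signed distance from $\gamma_j$ which is negative at the pole. It is smooth on
$\Sigma$ and even in $s$. By Clairaut's relation,
\[
\{\rho_j>0\}=\{r>a_j,\ |s|<\psi_j(r)\},\qquad
\psi_j(r)=\int_{a_j}^r\frac{c_j\,dt}{h(t)\sqrt{h(t)^2-c_j^2}} .
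\]
Since $h'$ is increasing and $h'\geq10h$, taking $h$ as the variable of integration gives
\begin{equation}\label{psi}
\psi_j(\infty)-\psi_j(r)\leq\frac{\arcsin(c_j/h(r))}{h'(r)}\leq\frac{c_j}{h(r)^2},
\qquad r\geq a_j .
\end{equation}
In particular $\psi_j(\infty)\leq1/c_j$, and
\[
\sigma_j:=\psi_j(\infty)+\frac1{\omega_j}<\frac1{100}.
\]

\begin{lemma}\label{lem-dist}
At the points where $\rho_j>0$ we have $\rho_j\leq r$ and $\partial_r\rho_j\geq c_j/h$. Moreover,
\[
\partial_r\rho_j\leq
\begin{cases}
\varepsilon_j+N_{j+1}\rho_j&\text{if }b_j\leq r\leq a_{j+1},\\
\varepsilon_j+\kappa_j\rho_j&\text{if }r\in I_j .
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $\rho_j(x)>0$. The segment from the pole to $x$ crosses $\gamma_j$, so $\rho_j(x)\leq r(x)$.
Consider $r$ along the unit speed geodesic from the nearest point $x_0\in\gamma_j$ to $x$. Its
derivative is $\dot r=\langle\nabla r,\nabla\rho_j\rangle=\partial_r\rho_j$. By Clairaut's relation
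for $\gamma_j$, and the formula for the Hessian of $r$,
\[
\dot r(0)=\frac{c_j}{h(r(x_0))},\qquad\ddot r=\frac{h'}h(1-\dot r^2)\geq0 .
\]
Hence $r$ and $\dot r$ are non-decreasing, which gives the lower bound. The upper bounds are
trivial if $\rho_j(x)\geq1$. Otherwise the geodesic stays in $\{r(x)-1\leq r\leq r(x)\}$. Then
$\dot r(0)\leq\varepsilon_j$ by \eqref{P1}, and we conclude by integrating $\ddot r\leq h'/h$ and
using \eqref{hprop}.
\end{proof}

Choose $0\leq\xi_j\in C_c^\infty((0,\varepsilon_j))$ with integral one. Writing $n=N_{j+1}$, put
\[
\Phi_j(y)=\frac1n\int_{-\infty}^y\xi_j(t)\sinh(n(y-t))\,dt .
\]
This smooth function vanishes for $y\leq0$, and for $y>0$ it satisfies
\begin{equation}\label{Phi}
\Phi_j''\geq n^2\Phi_j,\qquad\Phi_j'\geq n\coth(ny)\,\Phi_j,\qquad
(y-\varepsilon_j)_+\leq\Phi_j\leq\Phi_j'\leq e^{ny}.
\end{equation}
Let $J=[5\pi/12,7\pi/12]$ and
\[
\begin{aligned}
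s_j&=2\pi/3,& J_j&=[0,7\pi/12]&&\text{for $j$ even},\\
s_j&=\pi/3,& J_j&=[5\pi/12,\pi]&&\text{for $j$ odd}.
\end{aligned}
\]
We define the weights
\[
w_j(\sigma)=
\begin{cases}
\omega_j\,e^{\omega_j(\sigma-\sigma_j)}&\text{if }\sigma_j\leq\sigma\leq s_j,\\
\omega_j\,e^{\omega_j(\pi-\sigma-\sigma_j)}&\text{if }s_j<\sigma\leq\pi-\sigma_j,\\
0&\text{otherwise},
\end{cases}
\]
and finally
\begin{equation}\label{gj}
g_j(r,s)=\int_0^\pi w_j(\sigma)\,\Phi_j\bigl(\rho_j(r,s-\sigma)\bigr)\,d\sigma .
\end{equation}

\begin{lemma}\label{lem-gj}
For $j\geq1$ the function $g_j$ is smooth and non-negative, and has the following properties on
$\overline\Sigma_+$.
\begin{enumerate}
\item[(a)] $g_j=0$ if $r\leq a_j$ or $\sin s\leq1/(2\omega_j)$.
\item[(b)] $\partial_rg_j\geq0$ and
$g_j+\partial_rg_j\leq2\pi\omega_j\,e^{\pi\omega_j+N_{j+1}r}$.
\item[(c)] $\Hess g_j\geq\frac14\kappa_j^2\,g_j$ and $\Delta_\Sigma g_j\geq N_{j+1}^2\,g_j$.
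\item[(d)] $|\partial_sg_j|\leq c_j^{-1}h^2\,\partial_rg_j$. If $s\in J$, then
$|\partial_sg_j|=\omega_jg_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may differentiate under the integral sign. The integrand vanishes unless $r>a_j$,
$|s-\sigma|<\psi_j(\infty)$ and $\sigma_j\leq\sigma\leq\pi-\sigma_j$. This forces
$1/\omega_j<s<\pi-1/\omega_j$, and (a) follows. Property (b) is a consequence of Lemma
\ref{lem-dist} and \eqref{Phi}.

Rotations are isometries of $\Sigma$, so it suffices to prove (c) for $\Phi_j(\rho_j)$, at points
where $\rho_j>0$. Put $\kappa=\kappa_j/2$ and $n=N_{j+1}\geq\kappa$. By \eqref{basecurv}, the
curvature is at most $-\kappa^2$ on $\{\rho_j\geq0\}$. Riccati comparison then gives
$\Delta_\Sigma\rho_j\geq\kappa\tanh(\kappa\rho_j)$. The eigenvalues of $\Hess\Phi_j(\rho_j)$ are
$\Phi_j''\geq n^2\Phi_j$ and
\[
\Phi_j'\,\Delta_\Sigma\rho_j\geq n\coth(n\rho_j)\,\kappa\tanh(\kappa\rho_j)\,\Phi_j
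\geq\kappa^2\Phi_j,
\]
where we used that $t\coth(t\rho_j)$ increases with $t$. This proves (c).

Where $\rho_j>0$, Lemma \ref{lem-dist} gives
$|\partial_s\rho_j|\leq h\leq c_j^{-1}h^2\partial_r\rho_j$, whence the first part of (d). For $s$
near $J$, the convolution \eqref{gj} involves only $\sigma\in(\pi/3,2\pi/3)$. There
$w_j'=(-1)^j\omega_jw_j$, which gives the second part.
\end{proof}

By (a), the metric \eqref{metric} is now defined and smooth. The next lemma contains the main
estimates.

\begin{lemma}\label{lem-key}
Let $G_j=\sum_{1\leq i<j}g_i$. On $\Sigma_+$ we have
\begin{align}
g_0&\leq400\,g_j+1/N_{j+1}&&\text{if }b_j\leq r\leq a_{j+1},\label{key1}\\
G_j+\partial_rG_j&\leq g_j&&\text{if }b_j\leq r\leq b_{j+1},\label{key2}\\
\partial_rg&\leq252\,\kappa_j\,g&&\text{if }r\in I_j\text{ and }s\in J_j.\label{key3}
\end{align}
\end{lemma}

\begin{proof}
Fix $r\in[b_j,a_{j+1}]$. We abbreviate $h=h(r)$, $\psi=\psi_j(r)$, $\omega=\omega_j$,
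$\varepsilon=\varepsilon_j$, $n=N_{j+1}$, and put $\mu=\omega/h$. By the definitions of $\omega$
and $\varepsilon$, together with \eqref{P1} and \eqref{psi},
\begin{equation}\label{mu}
8n\leq\mu\leq\frac1{8\varepsilon},\qquad
\psi_j(\infty)-\psi\leq\frac\varepsilon h\leq\frac1\omega .
\end{equation}
Parametrize by arclength the arc of the circle of radius $r$ on which $\rho_j\geq0$, and set
\[
\bar\rho(y)=\rho_j(r,-\psi+y/h),\qquad0\leq y\leq2h\psi .
\]
Then $\bar\rho$ vanishes at the two endpoints, and $0<\bar\rho(y)\leq y$ between them. For
$y\leq1/\mu$, Lemma \ref{lem-dist} gives $0\leq\partial_r\rho_j\leq\varepsilon+n/\mu\leq1/4$.
Since $|\nabla\rho_j|=1$, we have $|\bar\rho'|\geq1/2$ in this range, and so $\bar\rho'\geq1/2$ by
continuity. It follows that $2h\psi>1/\mu$ and that $\bar\rho(y)\geq y/2$ on $[0,1/\mu]$. By
\eqref{Phi} and \eqref{mu},
\begin{equation}\label{basic}
\int_0^{1/\mu}\Phi_j(\bar\rho(y))\,dy\geq\frac1{2\mu}\Bigl(\frac1{4\mu}-\varepsilon\Bigr)
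\geq\frac1{16\mu^2}.
\end{equation}
In this notation \eqref{gj} reads
\begin{equation}\label{gjy}
g_j(r,s)=\frac1h\int_0^{2h\psi}w_j(s+\psi-y/h)\,\Phi_j(\bar\rho(y))\,dy .
\end{equation}

We claim that
\begin{equation}\label{lower}
g_j(r,s)\geq\frac{e^{\omega\sin s}}{400\,\mu}\qquad\text{if }\omega\sin s\geq3 .
\end{equation}
We shall only use that
$w_j(\sigma)\geq\omega\exp(\omega\min\{\sigma-\sigma_j,\pi-\sigma-\sigma_j\})$ on
$[\sigma_j,\pi-\sigma_j]$. This bound is symmetric about $\pi/2$, so we may assume $s\leq\pi/2$.
For $0\leq y\leq1/\mu$ and $\sigma=s+\psi-y/h$, we deduce from \eqref{mu} that
\[
\sigma-\sigma_j\geq s-\frac3\omega\geq\sin s-\frac3\omega\geq0,\qquad
\pi-\sigma-\sigma_j\geq\frac\pi2-2\sigma_j\geq\sin s .
\]
Thus $w_j(\sigma)\geq\omega e^{\omega\sin s-3}$. Since $16e^3<400$, the claim follows from
\eqref{basic} and \eqref{gjy}.

Note that $g_0=\mu^{-1}\omega\sin s$. If $\omega\sin s\geq3$, then $g_0\leq400g_j$ by
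\eqref{lower}. Otherwise $g_0\leq3/\mu\leq1/n$. This proves \eqref{key1}.

In \eqref{key2} we may assume that $j\geq2$ and $\sin s>1/(2\omega_{j-1})$, for otherwise the left
hand side vanishes. Then $\omega_j\sin s\geq3$ by \eqref{P2}. Using the monotonicity of $g_j$ in
$r$, and \eqref{mu}, \eqref{lower} at the radius $b_j$, we get
\[
g_j\geq\frac{\varepsilon_j}{50}\exp\frac{\omega_j}{2\omega_{j-1}}
\]
at all radii in $[b_j,b_{j+1}]$. Now \eqref{key2} follows from \eqref{P2} and Lemma
\ref{lem-gj} (b).

To prove \eqref{key3}, let $r\in I_j$. After the reflection $s\mapsto\pi-s$ if $j$ is odd, we may
assume that $s_j=2\pi/3$ and $s\leq7\pi/12$. Put $t=\omega(s+\psi-\sigma_j)$. Since $s+\psi<s_j$,
\[
w_j(s+\psi-y/h)\leq\omega\,e^{t-\mu y}\quad\text{for }y\geq0,
\]
with equality when $\mu y\leq t$. We differentiate \eqref{gj} in $r$ and then change variable as
in \eqref{gjy}. By Lemma \ref{lem-dist}, \eqref{Phi} and \eqref{mu},
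\[
\partial_rg_j\leq\mu e^t\int_0^{+\infty}e^{(n-\mu)y}(\varepsilon+\kappa_jy)\,dy
\leq e^t\Bigl(2\varepsilon+\frac{4\kappa_j}\mu\Bigr)\leq\frac{5\kappa_je^t}\mu .
\]
If $t\geq1$, then $g_j\geq e^{t-1}/(16\mu)$ by \eqref{basic} and \eqref{gjy}, so
$\partial_rg_j\leq80e\,\kappa_jg_j$. If $t<1$, then either $\partial_rg_j=0$ or, by Lemma
\ref{lem-gj} (a), $g_0\geq1/(2\mu)$; so $\partial_rg_j\leq10e\,\kappa_jg_0$. In all cases
$\partial_rg_j\leq250\,\kappa_jg$. Finally, for $r\in I_j$ we have $g=g_0+G_j+g_j$,
$\partial_rg_0=\kappa_jg_0$, and $\partial_rG_j\leq g$ by \eqref{key2}. This gives \eqref{key3}.
\end{proof}

We are ready to verify the three assertions of Theorem \ref{th-higher}.

\subsection{Sectional curvature}

\begin{proof}[Proof of Theorem \ref{th-higher} (i)]
All the summands of $g$ are convex on $\Sigma_+$. For $b_j\leq r\leq b_{j+1}$ we have
$g=g_0+G_j+g_j+g_{j+1}$, and $G_j\leq g/2$ by \eqref{key2}. Hence \eqref{basecurv},
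\eqref{hessg0} and Lemma \ref{lem-gj} (c) give
\[
\Hess g\geq\tfrac14\kappa_j^2(g-G_j)\geq\tfrac18\kappa_j^2\,g .
\]
For $r\leq b_1$ they give $\Hess g\geq\frac14\kappa_1^2g$. By the definition of $\kappa_j$,
\begin{equation}\label{hessg}
\Hess g\geq4\,k(r+1)^2g\quad\text{on }\Sigma_+ .
\end{equation}
We claim that, in addition,
\begin{equation}\label{gradg}
|\nabla g|^2\geq1+k(r)^2g^2\quad\text{on }\Sigma_+ .
\end{equation}
Given $x\in\Sigma_+$, put $\bar k=k(r(x))$. Let $y(t)$, $0\leq t\leq T$, be the restriction of $g$
to the unit speed segment joining the nearest point of the geodesic $\partial\Sigma_+$ to $x$.
Since $g=g_0$ near $\partial\Sigma_+$, we have $y(0)=0$ and $y'(0)=1$. Thus $y'\geq1$ by
convexity. Let $T_0=\max\{T-1,0\}$. On $[T_0,T]$, \eqref{hessg} gives $y''\geq4\bar k^2y$, so
$y'^2-4\bar k^2y^2$ is non-decreasing there. Moreover, either $y(T_0)=0$ or
$y(T)\geq\cosh(2\bar k)\,y(T_0)\geq2y(T_0)$. Therefore $y'(T)^2\geq1+3\bar k^2y(T)^2$, which
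proves \eqref{gradg}.

By the curvature formulas for warped products, \cite{BO}, the curvature operator of \eqref{metric}
preserves the orthogonal splitting
\[
\Lambda^2T\Sigma\ \oplus\ (T\Sigma\wedge T\mathbb S^{m-2})\ \oplus\ \Lambda^2T\mathbb S^{m-2}.
\]
Its eigenvalues on the three summands are, respectively, $-h''/h$, the eigenvalues of
$-g^{-1}\Hess g$, and $(1-|\nabla g|^2)/g^2$. The last summand is absent if $m=3$. All these
numbers are at most $-k(r)^2$, by \eqref{basecurv}, \eqref{hessg} and \eqref{gradg}. This proves
(i) off the axis. Near the axis $M$ is a model, and (i) follows from \eqref{basecurv}. In
particular $M$ is a Cartan-Hadamard manifold.
\end{proof}

\subsection{The Cheeger constant of exterior domains}

\begin{proof}[Proof of Theorem \ref{th-higher} (ii)]
Fix $R>0$ and put $Q=12F(R)$. We first show that, at each point of $\Sigma_+$ with $r>R$, at least
one of the following inequalities holds:
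\begin{equation}\label{three}
h'\geq Qh,\qquad|\nabla g|\geq Qg,\qquad\Delta_\Sigma g\geq Q^2g .
\end{equation}
Let $j\geq1$ be the least index with $r\leq a_{j+1}$, so that $n:=N_{j+1}\geq N_j\geq30Q$. If
$r\leq b_j$, the first inequality holds by \eqref{hprop}. If $r\geq b_j$, then $g\leq402g_j+1/n$ by
\eqref{key1} and \eqref{key2}. Where $g\leq2/n$ the second inequality holds, because
$|\nabla g|\geq1$. Elsewhere $g\leq804g_j$, and Lemma \ref{lem-gj} (c) gives
$\Delta_\Sigma g\geq n^2g_j\geq Q^2g$.

Next, consider on $\Sigma_+$ the vector field
\[
Y=\frac{\nabla g}W,\qquad W=\sqrt{|\nabla g|^2+Q^2g^2}.
\]
Convexity gives $\Hess g(\nabla g,\nabla g)\leq|\nabla g|^2\Delta_\Sigma g$. Thus
\[
\Div_\Sigma Y=\frac{W^2\Delta_\Sigma g-\Hess g(\nabla g,\nabla g)-Q^2g|\nabla g|^2}{W^3}
\geq\frac{Q^2g^2\Delta_\Sigma g-Q^2g|\nabla g|^2}{W^3}.
\]
Since $m\geq3$, the additional term in \eqref{div} is at least $|\nabla g|^2/(gW)$. Writing
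$p=|\nabla g|/g$, we obtain
\[
\Div Y\geq\frac{Q^2g^{-1}\Delta_\Sigma g+p^4}{(p^2+Q^2)^{3/2}}\geq0 .
\]
The middle term is at least $2^{-3/2}Q$ if $p\geq Q$, and also if $p<Q$ and
$\Delta_\Sigma g\geq Q^2g$. Moreover $\Delta r\geq h'/h>0$. Hence, by \eqref{three}, the field
$X=\frac12(\nabla r+Y)$ satisfies
\[
|X|\leq1,\qquad\Div X\geq Q/6=2F(R)
\]
on $M\setminus\overline B_R$, away from the axis. By the divergence theorem,
\[
2F(R)\int|\varphi|\leq\int|\nabla\varphi|
\]
for all $\varphi\in Lip_c(M\setminus\overline B_R)$ which vanish near the axis. The axis has
codimension $m-1\geq2$. Cutting off a general $\varphi$ at distance $\delta$ from it changes both
sides by $O(\delta^{m-2})$, so the restriction can be removed. The estimate for $\lambda(R)$
follows from \eqref{cheeger}.
\end{proof}

\subsection{The Omori-Yau maximum principle}

\begin{proof}[Proof of Theorem \ref{th-higher} (iii)]
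Let $\eta:[0,\pi]\to[0,1]$ be smooth, with $\eta=1$ on $[0,5\pi/12]$ and $\eta=0$ on
$[7\pi/12,\pi]$. Put $\eta_j=\eta$ for $j$ even and $\eta_j=1-\eta$ for $j$ odd, so that $\eta_j$
is supported in $J_j$. Let $\chi$ be smooth and non-decreasing, with $\chi=0$ on $(-\infty,0]$ and
$\chi=1$ on $[1,+\infty)$. Put $\chi_j(r)=\chi(r-a_j-4)$, so that $\chi_j'$ is supported in $I_j$.
Define
\[
U(r,s)=\sum_{j\geq1}\frac{\chi_j(r)\,\eta_j(s)}{\kappa_j}.
\]
The sum is locally finite, vanishes for $r\leq a_1$, and depends only on $r$ near each half of the
axis. Hence $U$ is smooth on $M$. Since $\eta_{2i-1}+\eta_{2i}=1$, we have
\begin{equation}\label{proper}
U\geq\sum_{i=1}^l\frac1{\kappa_{2i}}\quad\text{for }r\geq a_{2l+1},
\end{equation}
and $U(x)\to+\infty$ as $x\to\infty$ by \eqref{diverge}.

Off the axis, \eqref{div} gives
\begin{equation}\label{lapU}
\Delta U=\partial_r^2U+\partial_rU\,\Delta r+\frac{\partial_s^2U}{h^2}
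+(m-2)\frac{\partial_sg}{h^2g}\,\partial_sU .
\end{equation}
Below, $C$ denotes constants depending only on $m$, $\chi$ and $\eta$. The first two terms vanish
unless $r\in I_j$ and $s\in J_j$ for some $j$. There
$|\partial_rU|+|\partial_r^2U|\leq C/\kappa_j$, while $0<\Delta r\leq C\kappa_j$ by \eqref{hprop}
and \eqref{key3}. So these two terms are bounded.

For the angular terms, observe that
\[
\partial_sU=\eta'(s)\sum_{j\geq1}(-1)^j\frac{\chi_j(r)}{\kappa_j}.
\]
For fixed $r$ the numbers $\chi_j(r)/\kappa_j$ are non-increasing in $j$, so the alternating sum
has absolute value at most one. Thus $\partial_s^2U$ is bounded, $\partial_sU$ vanishes for
$s\notin J$, and $|\partial_sU|\leq C_1:=\sup|\eta'|$. Let $s\in J$ and $a_j\leq r\leq a_{j+1}$.
Then $|\partial_sg_0|\leq g_0$, and by Lemma \ref{lem-gj} (d) and \eqref{P3},
\[
|\partial_sg|\leq g_0+\sum_{1\leq i<j}\omega_ig_i+\frac{h^2}{c_j}\,\partial_rg_j
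\leq h^2\bigl(g+e^{-r}\partial_rg\bigr).
\]
Since $(m-2)\partial_rg/g\leq\Delta r$, we conclude from \eqref{lapU} that
\[
\Delta U\leq C+C_1e^{-r}\Delta r .
\]
By continuity this holds on $M\setminus\{o\}$. On the other hand,
$\Delta e^{-r}=e^{-r}(1-\Delta r)$. Let $V$ be a smooth function on $M$ which equals
$U+C_1e^{-r}$ for $r\geq1$. Then $\Delta V$ is bounded above, $|\nabla V|$ is bounded, and
$V(x)\to+\infty$ as $x\to\infty$. Lemma \ref{lem-khas} completes the proof.
\end{proof}

\begin{remark}
Take $k\equiv1$. Then $V$ grows at least linearly by \eqref{proper}, while $\Delta r\geq m-1$ by
(i). Comparison with these two functions gives
\[
cR\leq E_R(o)\leq\frac R{m-1}
\]
for some $c>0$ and all large $R$. So the mean exit time from balls has the same order as in
hyperbolic space, however fast $\lambda(R)$ grows. This should be compared with \eqref{exit}.
\end{remark}

\section{A spectral test on weighted manifolds}\label{sec-weighted}

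In the examples above the spectral gap is large compared with the radius, but it is bought at the
price of an enormous volume. We now show that this is unavoidable. For a compact set $K\subset M_f$
let
\[
\mathrm{Cap}(K)=\inf\int_M\bigl(\zeta^2+|\nabla\zeta|^2\bigr)\,d\vol_f,
\]
where the infimum is over $\zeta\in Lip_c(M)$ with $0\leq\zeta\leq1$ and $\zeta=1$ near $K$. Put
\[
\Lambda(v)=\sup\bigl\{\lambda_1(-\Delta_f^{M\setminus K}):\ K\text{ compact},\
\mathrm{Cap}(K)<v\bigr\}.
\]
The proof of the next result uses the classical device of truncating a Green potential.

\begin{theorem}\label{th-capacity}
Let $M_f$ be a weighted manifold with $\vol_f(M)=+\infty$. If
\begin{equation}\label{captest}
\frac1{v\,\Lambda(v)}\in L^1(+\infty),
\end{equation}
then the global mean exit time is finite, and $M_f$ is stochastically incomplete.
\end{theorem}

\begin{proof}
By \eqref{captest} and the decomposition principle, $0\notin\sigma_{ess}(-\Delta_f^M)$. Nor is $0$
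an eigenvalue, since an eigenfunction would be constant and the volume is infinite. Hence
$-\Delta_f$ is invertible on $L^2(M,d\vol_f)$. Fix $0\leq\varphi\in C_c^\infty(M)$ with
$\int\varphi\,d\vol_f=1$, and let $u=(-\Delta_f)^{-1}\varphi\geq0$. For $0<t<1$, the function
$u_t=\min\{u,t\}$ belongs to $H_0^1(M,d\vol_f)$, and
\[
\|\nabla u_t\|_2^2=\int\langle\nabla u,\nabla u_t\rangle\,d\vol_f
=\int\varphi\,u_t\,d\vol_f\leq t .
\]
Let $\mathrm{Cap}(K)<t^{-1/2}$, and let $\zeta$ be admissible for $K$ with
$\|\zeta\|_2^2+\|\nabla\zeta\|_2^2\leq t^{-1/2}$. Then $\|\zeta u_t\|_2^2\leq t^{3/2}$. The function
$(1-\zeta)u_t$ lies in $H_0^1(M\setminus K,d\vol_f)$, and its gradient has norm at most
$t^{1/2}+t^{3/4}\leq2t^{1/2}$. Optimizing over $K$, we obtain
\[
t^2\,\vol_f\{u>t\}\leq\|u_t\|_2^2\leq2t^{3/2}+\frac{8t}{\Lambda(t^{-1/2})}.
\]
By \eqref{captest}, with $v=t^{-1/2}$, the function $\vol_f\{u>t\}$ is integrable near $t=0$.
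Since $u\in L^2$, it follows that $u\in L^1$. By the symmetry of the heat kernel and Tonelli's
theorem,
\[
\int\varphi\,E\,d\vol_f=\int u\,d\vol_f<+\infty .
\]
Thus $E$ is finite.
\end{proof}

Note that \eqref{captest} is preserved by bi-Lipschitz changes of the metric and bounded changes
of $f$, although stochastic incompleteness itself is not, \cite{Ly}. Restricting attention to
balls, we get the following substitute for statement (a) of Theorem \ref{th-main}.

\begin{corollary}\label{cor-volume}
Let $M_f$ be a weighted manifold with $\vol_f(M)=+\infty$, and let $\phi>0$ be non-decreasing with
$1/\phi\in L^1(+\infty)$. If
\[
\lambda(R)\geq\phi\bigl(\log\vol_f(B_{R+1})\bigr)
\]
for all large $R$, then $M_f$ is stochastically incomplete.
\end{corollary}

\begin{proof}
Radial cut-off functions give $\mathrm{Cap}(\overline B_R)\leq2\,\vol_f(B_{R+1})$. For large $v$,
choose $R$ with $3\,\vol_f(B_{R+1})=v$. Then $\Lambda(v)\geq\phi(\log(v/3))$, and
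\eqref{captest} holds.
\end{proof}

\begin{remark}
One may take $\phi(t)=ct^{1+\varepsilon}$ with $c,\varepsilon>0$, but not with $\varepsilon=0$.
Indeed, the model surface with $h(r)=re^{r^2}$ is Cartan-Hadamard and stochastically complete,
while $\lambda(R)\geq R^2$ and $\log\vol(B_R)\sim R^2$.

By Bishop's volume comparison, Corollary \ref{cor-volume} also gives a positive answer to
Grigor'yan's problem in every dimension once a lower curvature bound is imposed. For instance, a
Cartan-Hadamard manifold with $Ric\geq-C(1+r)^{2\alpha}$, $\alpha>1$, is stochastically incomplete
if $\lambda(R)\geq R^{1+\alpha+\varepsilon}$ for some $\varepsilon>0$ and all large $R$. Theorem
\ref{th-main} shows that the required growth can be made independent of the lower curvature bound
precisely when $m=2$.
\end{remark}

\end{document}
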